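\documentclass[twoside,numbers=noenddot]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rm}{\mathcal{R}m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\tilde{T}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
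\title{The Fundamental Theorem for Generalised Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Abstract}

Cort\'es and Schiller proved a fundamental theorem for hypersurfaces in exact Courant algebroids, assuming a Riemannian generalised metric and the canonical generalised Levi-Civita connection. We prove a fundamental theorem in which the codimension, the signature and the generalised Levi-Civita connection are arbitrary. It gives necessary and sufficient conditions for abstract submanifold data to be induced from a flat Courant algebroid, and it determines all possible ambient germs. The proof rests on a local classification: flat generalised Levi-Civita connections live on double quotients of Lie groups with bi-invariant metric by two isotropic subgroups. For the canonical connection we list the flat spaces explicitly, and we show that the flat Gauß and Codazzi equations suffice for hypersurfaces in every signature.

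\textit{MSc classification}: 53D18 (Generalized geometries \`a la Hitchin); 53B25 (Local submanifolds).

\textit{Key words:} generalised metrics, Gauß--Codazzi--Ricci equations, flat generalised connections, quadratic Lie algebras

\section{Introduction}

The fundamental theorem of submanifold theory says which abstract fundamental forms come from an immersion into flat space. Cort\'es and Schiller have developed submanifold theory for exact Courant algebroids (CAs) and obtained such a theorem in that setting \cite[Theorem 7.6]{CS}. It has three hypotheses: the codimension is one, the signature is Riemannian, and the data are modelled on the canonical generalised Levi-Civita (LC) connection of \cite{GF,CMMS}. The flat Gauß and Codazzi equations then force the twist and the dilaton to vanish, which leaves a classical hypersurface in Euclidean space. Our purpose is to remove all three hypotheses.

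The obstacle is that one has to know the ambient spaces. For the canonical connection and in dimension $d\geq3$, it is shown in \cite[Section 6]{CS} that a flat CA has vanishing Weyl tensor and is trivial in Riemannian and Lorentzian signature. A non-trivial example is given there in neutral signature. Cavalcanti, Pedregal and Rubio \cite{CPR} ask only that the mixed-type curvature vanish, a condition we call \emph{weak flatness}. For a finite-dimensional family of connections they show that the complete, simply connected, irreducible Riemannian examples with non-zero twist are compact simple Lie groups. They also describe the left-invariant weakly flat LC connections on these groups. We know of no earlier classification for arbitrary generalised LC connections, under either notion of flatness.

In section \ref{sec:gcr}, we obtain the Gauß, Codazzi and Ricci equations in any codimension. A generalised LC connection is described by two tensors $S^\pm$. The flat equations turn out to be equivalent to the existence of a \emph{curvature completion} $R$, which is a candidate for the ambient Bismut curvature along the submanifold. In codimension at most two, $R$ is unique.

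In section \ref{sec:flat}, we classify the ambient spaces. The value of $(S^+,S^-,R)$ at a point is said to be \emph{of Lie type} if certain explicit formulas define a Lie bracket, see Definition \ref{def:lie}. Theorem \ref{thm:class} contains the following statement.

\begin{introthm}
Germs of weakly flat generalised LC connections on exact semi-Riemannian CAs correspond bijectively to triples $(S^+,S^-,R)$ of Lie type. Each germ is a local double quotient $H_-\backslash G/H_+$. Here $G$ has a bi-invariant metric, and $H_\pm$ are isotropic subgroups whose Lie algebras are the holonomy algebras of the two Bismut connections. Flatness amounts to the further algebraic equation \eqref{F3}.
\end{introthm}

Even in Riemannian signature there are non-trivial flat spaces. The round three-sphere with non-zero twist is one of them, see Example \ref{ex:sphere}.

Section \ref{sec:fund} contains the main result, Theorems \ref{thm:fund} and \ref{thm:hyp}, which we summarise here.

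\begin{introthm}
Submanifold data of any codimension and signature on a connected manifold $N$ are induced from a flat exact CA if and only if they satisfy the flat Gauß, Codazzi and Ricci equations with a curvature completion $R$ such that
\begin{enumerate}[label=(\roman*)]
\item $(\hat\nabla_XR)(x,y)=[R(x,y),S^+_X]-S^+_{R(x,y)X}$ for all $X\in TN$, and
\item $(S^+,S^-,R)$ is of Lie type at one point.
\end{enumerate}
The ambient germs along $N$ correspond bijectively to these completions. For hypersurfaces, (i) and (ii) may be replaced by the purely algebraic condition that the triple be of Lie type at every point.
\end{introthm}

Here $\hat\nabla$ is built from the two Bismut connections. Examples \ref{ex:obstruction} and \ref{ex:codim} show that neither (i) nor (ii) follows from the remaining conditions on $R$.

In section \ref{sec:can}, we return to the canonical connection. There the additional conditions are automatic for hypersurfaces, and Theorem \ref{thm:can} gives the following. Its Riemannian case is \cite[Theorem 7.6]{CS}.

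\begin{introthm}
Let $d\geq3$. Every canonically flat exact CA is locally isomorphic either to a pseudo-Euclidean space with metric divergence and a constant twist satisfying $H_x^2=0$ for all $x$, or to an explicit plane wave of neutral signature. In every signature, canonical hypersurface data on a simply connected manifold which satisfy the flat Gauß and Codazzi equations are induced by an immersion into one of these models. The immersion is unique up to automorphisms.
\end{introthm}

Several ingredients have a history. The spaces $H_-\backslash G/H_+$ are known in physics as null-gauged WZW models \cite{KT}. They are instances of dressing cosets \cite{KS}, on which generalised connections with parallel torsion are constructed in \cite{DHPT,BHPZ}. What we add is their characterisation by weak flatness. The case of trivial $H_\pm$ goes back to Cartan and Schouten \cite{CaS}. Building a Lie algebra from curvature and torsion follows the pattern of Nomizu \cite{No} and Ambrose and Singer \cite{AS}, and Lemma \ref{lem:dev} adapts the development argument of Cartan, Ambrose and Hicks.

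\subsection{Notation and Conventions}

All objects are smooth, and manifolds are connected and second countable. An exact CA $E\to M$ with a generalised metric is equivalent to a semi-Riemannian metric $g$ and a closed three-form $H$ on $M$. We put $d=\dim M$. The lifts of $X\in TM$ to the eigenbundles $E_\pm$ are denoted $X_\pm$, and we write $a\in E$ as $a=(a^+)_++(a^-)_-$ with $a^\pm\in TM$. Then
\[
\pi a=a^++a^-,\qquad \ip{a,b}=g(a^+,b^+)-g(a^-,b^-).
\]

Bivectors act by $(x\wedge y)z=g(x,z)y-g(y,z)x$, and $|x\wedge y|^2=|x|^2|y|^2-g(x,y)^2$. For an $\so$-valued one-form $S$ and $A\in\so$ we set
\[
\partial S(x,y,z)=\sum_{\mathrm{cycl}}g(S_xy,z),\qquad (A\cdot S)_x=[A,S_x]-S_{Ax}.
\]
For an $\so$-valued two-form $R$ we set $R(x,y,z,w)=g(R(x,y)z,w)$ and $R^t(x,y,z,w)=R(z,w,x,y)$, and we always write $R^+=R$ and $R^-=R^t$. Further, $g(H_xy,z)=H(x,y,z)$ and $H^{(2)}(x,y,z,w)=g(H_xy,H_zw)$. The cyclic sum of $H^{(2)}$ over its first three entries is a four-form $\sigma_H$, and
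\begin{equation}\label{eq:HH}
g([H_x,H_y]z,w)=(H^{(2)}-\sigma_H)(x,y,z,w),\qquad H_x\cdot H=-i_x\sigma_H.
\end{equation}

Let $\nabla$ be the Levi-Civita connection and $R^\nabla(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The Bismut connections $\nabla^\pm_X=\nabla_X\pm\frac12H_X$ have torsion $\pm H$. For any three-form $H$ one has \cite[Section 3]{CPR}
\begin{gather}
R^{\nabla^+}(X,Y)+R^{\nabla^-}(X,Y)=2R^\nabla(X,Y)+\tfrac12[H_X,H_Y],\label{eq:average}\\
R^{\nabla^+}-(R^{\nabla^-})^t=\tfrac12\dd H.\label{eq:pair}
\end{gather}
On an exact CA we put $R=R^{\nabla^+}$, so that $R^\pm=R^{\nabla^\pm}$. By $\hat\nabla R$ we mean the derivative taken with $\nabla^-$ in the first two entries and with $\nabla^+$ in the last two.

The generalised LC connections are exactly those of the form
\begin{equation}\label{eq:D}
(D_ab)^\pm=\nabla^\pm_{\pi a}b^\pm+S^\pm_{a^\pm}b^\pm,\qquad S^\pm\in\Omega^1(M,\so(TM)),\quad \partial S^\pm=\mp H,
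\end{equation}
see \cite{GF} or \cite[Lemmas 4.16 and 4.17]{CS}. From now on a CA is understood to be exact and equipped with a generalised metric and such a connection. Isomorphisms are thus isometries preserving $S^\pm$. Exchanging $S^+$ and $S^-$ replaces $H$ by $-H$, so it often suffices to treat one sign. The canonical connection with divergence $\mathrm{div}^{\mathcal G}-\ip{e,\cdot}$ is given by
\begin{equation}\label{eq:can}
S^\pm_x=\mp\tfrac13H_x+x\wedge p_\pm,\qquad p_\pm=\pm\frac{e^\pm}{d-1}.
\end{equation}
As in \cite[Section 5.2]{CS}, the generalised Riemann tensor is defined by
\begin{equation}\label{eq:Rmdef}
2\Rm^D(a,b,v,w)=\ip{(D^2_{v,w}-D^2_{w,v})b,a}+\ip{(D^2_{b,a}-D^2_{a,b})v,w}-\mathrm{tr}_E\big(\ip{Dv,w}\ip{Db,a}\big).
\end{equation}
It is an algebraic curvature tensor, and it vanishes if two entries lie in $E_+$ and two in $E_-$. We call the CA \emph{flat} if $\Rm^D=0$, and \emph{weakly flat} if $\Rm^D(X_+,Y_-,\cdot,\cdot)=0$ for all $X,Y$.

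\section{Generalised Gauß, Codazzi and Ricci Equations}\label{sec:gcr}

\subsection{Submanifold Data}

We first record what a non-degenerate submanifold inherits from the ambient CA. Capital letters $X,Y,Z$ denote vectors tangent to $N$, while $x,y,z,w$ need not be tangent.

\begin{definition}[Submanifold Data]
\emph{Submanifold data} on a manifold $N$ consist of
\begin{enumerate}[label=(\roman*)]
\item a vector bundle $\T=TN\oplus\nu$ of rank $d$ with a non-degenerate bundle metric $g$ making the sum orthogonal,
\item a metric connection $\nabla$ on $\T$ with $\nabla_XY-\nabla_YX=[X,Y]$, and
\item sections $S^\pm$ of $\T^*\otimes\so(\T)$ with $\partial S^\pm=\mp H$, where $H|_{TN}$ is closed.
\end{enumerate}
The rank of $\nu$ is the \emph{codimension}. The data are \emph{canonical} if $S^\pm$ has the form \eqref{eq:can} with $p_\pm\in\Gamma(\T)$. A \emph{realisation} in a CA over $M$ is an immersion $f\colon N\to M$ together with a bundle isometry $\phi\colon\T\to f^*TM$ which extends $\dd f$ and preserves $\nabla$ and $S^\pm$.
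\end{definition}

Data of codimension zero are the same as a CA. In general, the restrictions of $g$ and $H$ to $TN$ define the pullback CA $E_N$ with its generalised metric. Put $\nabla^\pm_X=\nabla_X\pm\frac12H_X$ on $\T$ and $\tilde E=\T_+\oplus\T_-$. Then \eqref{eq:average} remains true, and \eqref{eq:D} defines an operator $D_a$ on sections of $\tilde E$ for every $a$ in
\[
K^\perp=\{a\in\tilde E\mid\pi a\in TN\}=E_N\oplus K,\qquad K=\{\xi_+-\xi_-\mid\xi\in\nu\}.
\]
For $a\in E_N$, the blocks of $D_a$ are the induced connection $D^N$, the generalised second fundamental form and the normal connection. That the conormal directions $K$ have to be included is an observation of \cite[Section 7]{CS}. For a hypersurface with unit normal $n$, the exterior curvatures of \cite{CS} are
\begin{gather*}
\mathcal K^{n_\pm}(X_\mp,Y_\pm)=g(\nabla^\pm_Xn,Y),\qquad
\mathcal K^{n_\pm}(X_\pm,Y_\pm)=g(\nabla^\pm_Xn+S^\pm_Xn,Y),\\
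\mathcal L^\pm(X_\pm)=g(S^\pm_nn,X).
\end{gather*}
Together with $E_N$ and $D^N$ they determine $\nabla$ and $H$. They then determine $S^\pm$, because $\partial S^\pm=\mp H$.

\subsection{The Flat Equations}

For $S=S^\pm$ and $a,b\in K^\perp$ we define
\begin{align*}
Q(S)(x,y,z,w)&=g([S_x,S_y]z,w)+g([S_z,S_w]x,y)\\
&\quad+g(S_xy-S_yx,S_zw-S_wz)-H^{(2)}(x,y,z,w),\\
\Theta^\pm(a,b)&=(\nabla^\pm_{\pi b}S^\pm)_{a^\pm}-(\nabla^\pm_{\pi a}S^\pm)_{b^\pm}-R^{\nabla^\pm}(\pi a,\pi b).
\end{align*}
The next formula is proved in the appendix.

\begin{proposition}\label{prop:Rm}
For every generalised LC connection and all $a,b,v,w\in E$,
\begin{equation}\label{eq:Rm}
\begin{split}
2\Rm^D(a,b,v,w)=\sum_\pm\pm\big\{&g(\Theta^\pm(a,b)v^\pm,w^\pm)+g(\Theta^\pm(v,w)a^\pm,b^\pm)\\
&-Q(S^\pm)(a^\pm,b^\pm,v^\pm,w^\pm)\big\}.
\end{split}
\end{equation}
\end{proposition}

Along a submanifold, the right-hand side involves only the submanifold data in two cases. Either $a=X_+$ and $b=Y_-$, so that only the first summand survives, or all four entries lie in $K^\perp$. These cases of \eqref{eq:Rm} are the \emph{generalised Gauß, Codazzi and Ricci equations}.

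\begin{definition}[Flat Equations]
Submanifold data satisfy the \emph{flat Gauß, Codazzi and Ricci equations} if
\begin{equation}\label{eq:G1}
(\nabla^\pm_YS^\pm)_X=R^{\nabla^\pm}(X,Y)\qquad\text{for all }X,Y\in TN,
\end{equation}
and the right-hand side of \eqref{eq:Rm} vanishes for all $a,b,v,w\in K^\perp$.
\end{definition}

In codimension zero, \eqref{eq:G1} is weak flatness, in agreement with \cite[Section 2]{CPR}.

\begin{remark}
For hypersurfaces these are, up to the symmetries of $\Rm^D$, the components computed in \cite[Theorems 5.14 and 5.19]{CS}. The symmetries hold for abstract data too, since any data extend to some CA near the zero section of $\nu$, cf.\ \cite[Lemma 7.3]{CS}. Two points should be kept in mind when comparing. First, the trace in \eqref{eq:Rmdef} has a normal part. It contributes a term $g(n,n)\mathcal L^\pm(a)\mathcal L^\pm(b)$, which has to be added to the third Codazzi equation as printed in \cite{CS}. Second, the proof of \cite[Theorem 7.6]{CS} extends the data to a canonical connection, and this fixes $\mathcal L^\pm$. We therefore read its hypothesis as saying that the data are canonical. Example \ref{ex:obstruction} shows that this reading is needed.
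\end{remark}

\begin{lemma}\label{lem:completion}
Submanifold data satisfy the flat equations if and only if there is a section $R$ of $\Lambda^2\T^*\otimes\so(\T)$ with
\begin{gather}
R^\pm(X,Y)=R^{\nabla^\pm}(X,Y),\tag{F1}\label{F1}\\
(\nabla^\pm_YS^\pm)_x=R^\pm(x,Y),\tag{F2}\label{F2}\\
R+R^t=Q(S^+)=Q(S^-)\tag{F3}\label{F3}
\end{gather}
for all $X,Y\in TN$ and $x\in\T$. Such a \emph{curvature completion} $R$ is unique up to adding a section of $\Lambda^2(\Lambda^2\nu^*)$. In particular, it is unique in codimension at most two.
\end{lemma}

\begin{proof}
Both conditions imply \eqref{eq:G1}, so we assume it. Let $U=\T\wedge TN$, so that $\Lambda^2\T=U\oplus\Lambda^2\nu$. By \eqref{eq:G1}, the formula $r^\pm(x\wedge Y)=(\nabla^\pm_YS^\pm)_x$ gives well-defined maps on $U$. Extend them arbitrarily to $\Lambda^2\T$ and view them as bilinear forms on $\Lambda^2\T$. Put
\[
\delta=r^+-(r^-)^t,\qquad P^\pm=r^\pm+(r^\pm)^t-Q(S^\pm).
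\]
For $a,b,v,w\in K^\perp$ let $\alpha^\pm=a^\pm\wedge b^\pm$ and $\beta^\pm=v^\pm\wedge w^\pm$. Then
\[
\alpha^\pm-\alpha^\mp=a^\pm\wedge\pi b-b^\pm\wedge\pi a-\pi a\wedge\pi b\in U.
\]
Hence $\Theta^\pm(a,b)=r^\pm(\alpha^\pm-\alpha^\mp)$, and the right-hand side of \eqref{eq:Rm} equals
\begin{equation}\label{eq:split}
P^+(\alpha^+,\beta^+)-P^-(\alpha^-,\beta^-)-\delta(\alpha^-,\beta^+)-\delta(\beta^-,\alpha^+).
\end{equation}
If a completion exists, we may take $r^\pm=R^\pm$, and \eqref{eq:split} vanishes.

Conversely, suppose that \eqref{eq:split} vanishes. Taking $a=x_+-x_-$ and $b=Y_\pm$ or $b=y_+-y_-$, we see that the pairs $(\alpha^+,\alpha^-)$ span the space of all pairs with $\alpha^+-\alpha^-\in U$. The pairs $(0,\alpha)$ and $(\beta,0)$ give $\delta|_{U\times U}=0$. We can therefore define $R$ to be $r^+$ on $U\times\Lambda^2\T$, to be $(r^-)^t$ on $\Lambda^2\T\times U$, and to be $\frac12Q(S^+)$ on $\Lambda^2\nu\times\Lambda^2\nu$. Then \eqref{F1} and \eqref{F2} hold.

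Now use the extensions $r^\pm=R^\pm$, for which $\delta=0$. The pairs $(\alpha,\alpha)$ and $(\beta,\beta)$ give $P^+=P^-$. The pairs $(\alpha,0)$ and $(\beta,\beta)$ give $P^+(U,\cdot)=0$. As $P^+$ is symmetric and vanishes on $\Lambda^2\nu\times\Lambda^2\nu$, this proves \eqref{F3}. Finally, \eqref{F2} and \eqref{F3} leave free precisely the skew-symmetric part of $R$ on $\Lambda^2\nu\times\Lambda^2\nu$.
\end{proof}

In codimension zero, \eqref{eq:split} shows that the pure-type parts of $\Rm^D$ for a weakly flat CA are $\pm\frac12P^\pm$, where
\begin{equation}\label{eq:P}
P^\pm=R+R^t-Q(S^\pm).
\end{equation}

\section{The Classification of Flat Courant Algebroids}\label{sec:flat}

\subsection{The Models}

If $\h$ is an isotropic subalgebra of a Lie algebra with an invariant non-degenerate scalar product, then $[\h,\h^\perp]\subset\h^\perp$, and $\h^\perp/\h$ inherits a non-degenerate scalar product. We write $\bar u$ for the class of $u\in\h^\perp$.

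\begin{definition}[Coset Datum]
A \emph{coset datum} consists of a Lie algebra $\g$ with an invariant non-degenerate scalar product, two isotropic subalgebras $\h_\pm$ which are dually paired by it, and $\h_\pm$-equivariant linear maps $\Psi_\pm\colon\h_\pm^\perp\to\so(\h_\pm^\perp/\h_\pm)$ such that
\begin{equation}\label{eq:Psi}
\sum_{\mathrm{cycl}}\ip{\Psi_\pm(u_1)\bar u_2,\bar u_3}=\ip{[u_1,u_2],u_3},\qquad u_i\in\h_\pm^\perp.
\end{equation}
It is \emph{effective} if both maps $\Psi_\pm|_{\h_\pm}$ are injective.
\end{definition}

By \eqref{eq:Psi}, $\Psi_\pm|_{\h_\pm}$ is the representation induced by $\ad$. Let $V=(\h_+\oplus\h_-)^\perp$, let $G$ be a connected Lie group with Lie algebra $\g$, and let $M\subset G$ be the exponential image of a small ball in $V$. Thus $M$ is a local slice for the double quotient by the subgroups generated by $\h_\pm$.

\begin{proposition}\label{prop:model}
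A coset datum defines a weakly flat CA over $M$, its \emph{model}. At the identity, the tangent space is $V$ and
\[
S^\pm=\pm\Psi_\pm|_V,\qquad R^\pm(x,y)=\Psi_\pm([x,y]_{\h_\pm}).
\]
The model is flat if and only if \eqref{F3} holds at the identity.
\end{proposition}

\begin{proof}
For $\gamma\in M$ put $\kk_+=\h_+$, $\kk_-=\Ad_\gamma^{-1}\h_-$ and $V_\gamma=(\kk_+\oplus\kk_-)^\perp$. Then $\g=\kk_+\oplus V_\gamma\oplus\kk_-$, and we decompose the Maurer--Cartan form on $M$ as
\[
\gamma^{-1}\dd\gamma=\omega_++\theta-\Ad_\gamma^{-1}\omega_-,
\]
with $\omega_\pm$ valued in $\h_\pm$ and $\theta$ in $V_\gamma$. Near the identity $\theta$ is an isomorphism. We use it to regard $TM$ as a subbundle of $M\times\g$, which defines $g$. The fibrewise bracket of tangent vectors splits as
\[
[X,Y]_\g=\rho_+(X,Y)-H_XY+\rho_-(X,Y),\qquad\rho_\pm(X,Y)\in\kk_\pm,
\]
and this defines a three-form $H$.

The form $\omega_++\theta$ is the gauge transform of $\omega_-$ by $\gamma$. Hence the metric connections $\mathcal D^+=\dd+\ad\omega_+$ and $\mathcal D^-=\Ad_\gamma^{-1}\circ(\dd+\ad\omega_-)\circ\Ad_\gamma$ on $M\times\g$ satisfy $\mathcal D^-_X=\mathcal D^+_X+\ad_X$. Since $\mathcal D^\pm$ preserves $\kk_\pm$ and $\kk_\pm^\perp$, it induces a metric connection $\nabla^\pm$ on $\kk_\pm^\perp/\kk_\pm\cong TM$. The three components of $\mathcal D^-_XY=\mathcal D^+_XY+[X,Y]_\g$ give
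\begin{equation}\label{eq:calD}
\mathcal D^\pm_XY=\nabla^\pm_XY\mp\rho_\pm(X,Y),\qquad\nabla^-_X=\nabla^+_X-H_X.
\end{equation}
Let $\Omega_\pm$ be the curvature form of $\omega_\pm$ and $T$ the torsion of $\nabla^+$. By \eqref{eq:calD}, the curvature of $\omega_++\theta$ is
\[
\Ad_\gamma^{-1}\Omega_-(X,Y)=\Omega_+(X,Y)+T(X,Y)-2\rho_+(X,Y)+[X,Y]_\g.
\]
Comparing components yields $\Omega_+=\rho_+$, $T=H$ and $\Ad^{-1}_\gamma\Omega_-=\rho_-$. So $\nabla^\pm$ are the Bismut connections of $(g,H)$, their curvatures are induced by $\ad\rho_\pm$, and
\[
R^{\nabla^+}(x,y,z,w)=\ip{\rho_+(x,y),\rho_-(z,w)}=R^{\nabla^-}(z,w,x,y).
\]
By \eqref{eq:pair}, $H$ is closed.

Transport $\Psi_-$ to $\kk_-^\perp$ by $\Ad_\gamma$. By equivariance, $\Psi_\pm\colon\kk_\pm^\perp\to\so(TM)$ is parallel for $\mathcal D^\pm$ and $\nabla^\pm$. Set $S^\pm=\pm\Psi_\pm|_{TM}$. Then $\partial S^\pm=\mp H$ by \eqref{eq:Psi}, and \eqref{eq:calD} gives
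\[
(\nabla^\pm_YS^\pm)_X=\pm\Psi_\pm(\mathcal D^\pm_YX-\nabla^\pm_YX)=\Psi_\pm(\rho_\pm(X,Y))=R^\pm(X,Y).
\]
This is weak flatness.

For the last claim, let $u_i\in\h_\pm^\perp$, abbreviate $\Psi_i=\Psi_\pm(u_i)$, and put
\begin{align*}
\Pi_\pm(u_1,u_2,u_3,u_4)&=\ip{[u_1,u_2],[u_3,u_4]}-\ip{[\Psi_1,\Psi_2]\bar u_3,\bar u_4}-\ip{[\Psi_3,\Psi_4]\bar u_1,\bar u_2}\\
&\quad-\ip{\Psi_1\bar u_2-\Psi_2\bar u_1,\Psi_3\bar u_4-\Psi_4\bar u_3}.
\end{align*}
If $u_1\in\h_\pm$, then \eqref{eq:Psi} for $([u_1,u_2],u_3,u_4)$ and equivariance show that this vanishes. So $\Pi_\pm$ descends to $\h_\pm^\perp/\h_\pm$. Since $\ip{[x,y]_\g,[z,w]_\g}=(R+R^t+H^{(2)})(x,y,z,w)$, the tensor $P^\pm$ of \eqref{eq:P} is at every point the pullback of $\Pi_\pm$ under the isomorphism $T_\gamma M\cong\h_\pm^\perp/\h_\pm$. Hence it vanishes everywhere if it vanishes at one point.
\end{proof}

\subsection{The Lie Algebra of a Weakly Flat Connection}

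A \emph{triple} on a pseudo-Euclidean vector space $(V,g)$ is a tuple $\tau=(S^+,S^-,R)$ with $S^\pm\in V^*\otimes\so(V)$, $\partial S^\pm=\mp H$ and $R\in\Lambda^2V^*\otimes\so(V)$. Let $\h_\pm\subset\so(V)$ be the image of $R^\pm\colon\Lambda^2V\to\so(V)$. The formula
\[
\ip{R^+(x,y),R^-(z,w)}=R(x,y,z,w)
\]
defines a dual pairing of $\h_+$ and $\h_-$. Equivalently, $\ip{R^\pm(x,y),B}=g(Bx,y)$ for $B\in\h_\mp$. Together with $g$, it gives a scalar product on the abstract direct sum
\[
\g=\h_+\oplus V\oplus\h_-,
\]
in which $\h_\pm$ are isotropic and orthogonal to $V$.

\begin{definition}[Lie Type]\label{def:lie}
The triple $\tau$ is \emph{of Lie type} if the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item $\h_\pm$ is a subalgebra of $\so(V)$, and $(A\cdot S^\pm)_x\in\h_\pm$ for $A\in\h_\pm$ and $x\in V$.
\item $\ip{(A\cdot S^+)_x,B}=\ip{A,(B\cdot S^-)_x}$ for $A\in\h_+$, $B\in\h_-$ and $x\in V$.
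\item The Jacobi identity holds for the unique bracket on $\g$ for which $c=\ip{[\cdot,\cdot],\cdot}$ is a three-form, which is the commutator on each of $\h_\pm$, and which satisfies
\begin{equation}\label{eq:bracket}
\begin{aligned}
{}[x,y]&=R^+(x,y)-H_xy+R^-(x,y),\\
[A,x]&=Ax\pm(A\cdot S^\pm)_x,\qquad A\in\h_\pm.
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

The prescriptions in (L3) fix every component of $c$. They are consistent on $\h_\pm\times V\times V$ by the definition of the pairing, and on $\h_+\times V\times\h_-$ by (L2). Given (L1) and (L2), the maps
\begin{equation}\label{eq:PsiS}
\Psi_\pm(A+x)=A\pm S^\pm_x,\qquad A+x\in\h_\pm\oplus V=\h_\pm^\perp,
\end{equation}
satisfy \eqref{eq:Psi} and $\Psi_\pm[A,u]=[A,\Psi_\pm u]$, directly by \eqref{eq:bracket}. Thus a triple of Lie type defines an effective coset datum, and the triple of its model at the identity is $\tau$.

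To see that all weakly flat CAs arise in this way, we prolong \eqref{F2} as one prolongs the Killing equation. For any data with \eqref{F1} and \eqref{F2}, the Ricci identity for $S^+$ reads
\begin{equation}\label{eq:ricci}
(R(X,Y)\cdot S^+)_x=(\nabla^+_XR)(x,Y)-(\nabla^+_YR)(x,X)+R(x,H_XY).
\end{equation}

\begin{lemma}\label{lem:prolong}
On a weakly flat CA,
\begin{equation}
(\hat\nabla_XR)(x,y)=(R(x,y)\cdot S^+)_X.\tag{F4}\label{F4}
\end{equation}
Likewise $(\hat\nabla_XR)(x,y,z,w)=g((R^-(z,w)\cdot S^-)_Xx,y)$.
\end{lemma}

\begin{proof}
The second Bianchi identity is $\sum_{\mathrm{cycl}}\{(\nabla^+_XR)(Y,Z)+R(H_XY,Z)\}=0$. It turns the right-hand side of \eqref{eq:ricci}, with $x=Z$, into
\[
(\nabla^+_ZR)(X,Y)+R(H_ZX,Y)+R(X,H_ZY)=(\hat\nabla_ZR)(X,Y).
\]
The second formula follows by exchanging the signs.
\end{proof}

\begin{lemma}\label{lem:rank}
If \eqref{F4} holds for submanifold data and a tensor $R$, then $R$ has constant rank and $\h_-$ is a $\nabla^-$-parallel subbundle of $\so(\T)$.
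\end{lemma}

\begin{proof}
Let $\alpha$ be a $\nabla^-$-parallel bivector along a curve with velocity $X$. Then $A=R(\alpha)$ solves the linear equation $\nabla^+_XA=(A\cdot S^+)_X$. Hence $\ker R$ is invariant under $\nabla^-$-parallel transport, and so is its annihilator $\h_-$.
\end{proof}

\begin{proposition}\label{prop:lie}
The triple of a weakly flat CA is of Lie type at every point, and $\h_\pm$ is the holonomy algebra of $\nabla^\pm$.
\end{proposition}

\begin{proof}
By the two lemmas and symmetry, $\h_\pm$ is $\nabla^\pm$-parallel. It is spanned by the curvature, so it is the holonomy algebra by the Ambrose--Singer holonomy theorem. The left-hand side of \eqref{F4} lies in $\h_+$, and similarly for the other sign, which proves (L1). Equating the two formulas of Lemma \ref{lem:prolong} gives (L2).

It remains to prove the vanishing of the four-form
\[
J(u_1,u_2,u_3,u_4)=\sum_{\mathrm{cycl}(1,2,3)}\ip{[u_1,u_2],[u_3,u_4]}.
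\]
Note that $i_uJ=0$ if and only if $\ad_u$ annihilates $c$, that is, if and only if $\ad_u$ is a derivation. We go through the components.

\emph{Step 1: four entries in $V$.} By \eqref{eq:HH} and \eqref{eq:average}, the summand of $J$ is
\[
H^{(2)}+R+R^t=2R^\nabla+\tfrac32H^{(2)}-\tfrac12\sigma_H,
\]
and its cyclic sum vanishes.

\emph{Step 2: consequences of equivariance.} Let $A,A'\in\h_\pm$. The map $u\mapsto(\bar u,\Psi_\pm u)$ from \eqref{eq:PsiS} embeds $\h_\pm^\perp$ in $V\oplus\so(V)$ and carries $\ad_A$ to the natural action of $A$. Hence $\ad$ is a representation of $\h_\pm$ on $\h_\pm^\perp$, which means $J(A,A',\h_\pm^\perp,\g)=0$. By \eqref{eq:Psi}, this representation annihilates $c|_{\h_\pm^\perp}$, so $i_AJ$ vanishes on $\h_\pm^\perp$. Only the components of types $(V,V,\h_+,\h_-)$ and $(\h_+,\h_+,\h_-,\h_-)$ are left.

\emph{Step 3: type $(V,V,\h_+,\h_-)$.} Let $A\in\h_+$ and $B\in\h_-$, and write $s_xA=(A\cdot S^+)_x$. Differentiating $\ip{R(Y,Z),B}=g(BY,Z)$ and using \eqref{F4}, we find that the connection $\nabla^+-s$ on $\h_+$ is dual to $\nabla^-$ on $\h_-$. Its curvature $C$ therefore satisfies
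\begin{equation}\label{eq:dual}
\ip{C(x,y)A,B}+\ip{A,[R^-(x,y),B]}=0.
\end{equation}
By \eqref{F2}, $(\nabla^+_xs)_yA=[A,R(y,x)]-R(Ay,x)$. Consequently
\begin{align*}
C(x,y)A&=[R(x,y),A]-(\nabla^+_xs)_yA+(\nabla^+_ys)_xA-s_{H_xy}A+[s_x,s_y]A\\
&=[A,R(x,y)]-R(Ax,y)-R(x,Ay)-s_{H_xy}A+[s_x,s_y]A.
\end{align*}
On the other hand, \eqref{eq:bracket} and (L2) give
\begin{align*}
\ip{[x,y],[A,B]}&=\ip{[R(x,y),A]+s_{H_xy}A,B}-\ip{A,[R^-(x,y),B]},\\
\ip{[y,A],[x,B]}&=\ip{R(x,Ay)-s_xs_yA,B},\\
\ip{[A,x],[y,B]}&=\ip{R(Ax,y)+s_ys_xA,B}.
\end{align*}
Their sum $J(x,y,A,B)$ is minus the left-hand side of \eqref{eq:dual}, and so it vanishes.

\emph{Step 4: type $(\h_+,\h_+,\h_-,\h_-)$.} We now know that $\ad_x$ is a derivation for all $x\in V$. Hence so is $\ad_{[x,y]}=[\ad_x,\ad_y]$. For $A\in\h_+$ and $B,B'\in\h_-$, Step 2 then gives
\[
0=J([x,y],A,B,B')=J(R^+(x,y),A,B,B').
\]
The elements $R^+(x,y)$ span $\h_+$, so $J=0$.
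\end{proof}

\subsection{Development}

The next lemma gives both the uniqueness of the models and the immersions of section \ref{sec:fund}.

\begin{lemma}\label{lem:dev}
Consider submanifold data on $N$ and a tensor $R$ satisfying \eqref{F1}, \eqref{F2} and \eqref{F4}. Let a weakly flat CA over $M$ be given, and let $\phi_0\colon\T_q\to T_oM$ be an isometry which identifies the two triples. Then there is a unique germ at $q$ of a realisation $(f,\phi)$ with $f(q)=o$ and $\phi_q=\phi_0$. It carries $R$ to the Bismut curvature of $M$.
\end{lemma}

\begin{proof}
Choose coordinates $\xi$ centred at $q$. Along each ray $t\mapsto t\xi$, require that $\phi$ be parallel and that $\dd f(\partial_t)=\phi(\partial_t)$. This is an ordinary differential equation which every realisation satisfies. Near $q$ it defines a smooth map $f$ and a smooth bundle isometry $\phi$.

Equations \eqref{F2} and \eqref{F4} have the form $\nabla_X\tau=\Phi(\tau,X)$ for a universal equivariant polynomial $\Phi$. They also hold on $M$, by Lemma \ref{lem:prolong}. Along each ray, the two triples therefore solve the same initial value problem, so $\phi$ identifies them everywhere.

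Let $\vartheta\colon TN\to\T$ be the inclusion, let $\vartheta'=\phi^{-1}\circ\dd f$, and let $\nabla'$ be the pullback to $\T$ of the Levi-Civita connection of $M$. Put $\mathsf R(x,y)=\frac12(R+R^t)(x,y)-\frac14[H_x,H_y]$. By \eqref{F1} and \eqref{eq:average}, both $(\vartheta,\nabla)$ and $(\vartheta',\nabla')$ solve
\[
\dd^\nabla\vartheta=0,\qquad R^\nabla=\mathsf R(\vartheta\,\cdot,\vartheta\,\cdot).
\]
Pull back by $(t,\xi)\mapsto t\xi$ and let $Y$ be a coordinate field in the variable $\xi$. The differences $\eta=\vartheta'-\vartheta$ and $\kappa=\nabla'-\nabla$ vanish on $\partial_t$. Subtracting the two systems gives
\[
\nabla_t(\eta(Y))=\kappa(Y)\vartheta(\partial_t),\qquad\nabla_t(\kappa(Y))=\mathsf R(\vartheta(\partial_t),\eta(Y)).
\]
This linear system has zero initial values at $t=0$. Hence $\eta=0$ and $\kappa=0$.
\end{proof}

\begin{theorem}\label{thm:class}
Up to isomorphism, the above constructions give bijections between
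\begin{enumerate}[label=(\roman*)]
\item germs at a point of weakly flat CAs,
\item triples of Lie type, and
\item effective coset data.
\end{enumerate}
In particular, every weakly flat CA is locally isomorphic to a model. The germ is flat if and only if its triple satisfies \eqref{F3}.
\end{theorem}

\begin{proof}
Proposition \ref{prop:lie} defines a map from (i) to (ii). It is injective by Lemma \ref{lem:dev} in codimension zero. It is surjective by Proposition \ref{prop:model}, which also gives the last statement.

It remains to see that an effective coset datum is recovered from the triple of its model. The elements $[x,y]_{\h_\pm}$ span $\h_\pm$, because an element of $\h_\mp$ orthogonal to all of them acts trivially on $\h_\mp^\perp/\h_\mp$. So $\Psi_\pm$ identifies $\h_\pm$ with the image of $R^\pm$. By the proof of Proposition \ref{prop:model}, this identification respects the pairing and gives the first line of \eqref{eq:bracket}. Equivariance of $\Psi_\pm$ gives the second line.
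\end{proof}

We do not attempt to enumerate the coset data. Every Lie algebra with an invariant non-degenerate scalar product gives one, with $\h_\pm=0$ and $\Psi_\pm=\frac13\ad$.

\begin{example}[A Flat Three-Sphere]\label{ex:sphere}
Let $\g$ be Euclidean $\RR^3$ with $[x,y]=2\sqrt3\,x\times y$, and let $\h_\pm=0$. The construction of Proposition \ref{prop:model} then works on all of $G=\mathrm{SU}(2)$, and $R=0$. Take $\Psi_\pm=S$, where $S_xy=(Bx)\times y$ and
\[
Be_1=e_1+\sqrt3e_2,\qquad Be_2=-\sqrt3e_1+e_2,\qquad Be_3=\beta e_3,\qquad\beta=2\sqrt3-2.
\]
Equation \eqref{eq:Psi} holds because $\mathrm{tr}\,B=2\sqrt3$. The symmetric form $Q(S)=Q(-S)$ on $\Lambda^2\RR^3$ is invariant under rotations about $e_3$, so two values determine it. By \eqref{eq:Qsec}, they are
\begin{align*}
Q(S)(e_1,e_2,e_1,e_2)&=6+2+4-12=0,\\
Q(S)(e_1,e_3,e_1,e_3)&=2\beta+3+(1+\beta)^2-12=0.
\end{align*}
Thus the round three-sphere carries a flat generalised LC connection with $H\neq0$.
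\end{example}

\section{The Fundamental Theorem for Generalised Submanifolds}\label{sec:fund}

Given a realisation $(f,\phi)$, the map $\nu\ni\xi\mapsto\exp(\phi\xi)$ is a local diffeomorphism near the zero section. We pull back $(g,S^\pm)$ by it and call the germ of the result along the zero section the \emph{ambient germ}.

\begin{theorem}\label{thm:fund}
Submanifold data on $N$, of any codimension and signature, have a realisation in a flat CA if and only if they satisfy the flat Gauß, Codazzi and Ricci equations and have a curvature completion $R$ such that \eqref{F4} holds and $(S^+,S^-,R)$ is of Lie type at one point.

Restricting the Bismut curvature to $N$ is a bijection from flat ambient germs to such completions. In particular, the ambient germ is unique in codimension at most two.

Likewise, weakly flat ambient germs correspond bijectively to the tensors $R$ which satisfy \eqref{F1}, \eqref{F2} and \eqref{F4} and give a triple of Lie type at one point.
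\end{theorem}

\begin{proof}
The Bismut curvature of a weakly flat CA satisfies \eqref{F1} and \eqref{F2} along any realisation. It satisfies \eqref{F4} by Lemma \ref{lem:prolong}, and the triple is of Lie type by Proposition \ref{prop:lie}. In the flat case \eqref{F3} holds by \eqref{eq:P}. With Lemma \ref{lem:completion}, this proves necessity.

Conversely, let $R$ satisfy \eqref{F1}, \eqref{F2} and \eqref{F4}, and let $N_0\neq\emptyset$ be the set of points at which the triple is of Lie type. For $q\in N_0$, Lemma \ref{lem:dev} realises a neighbourhood of $q$ in the model of the triple at $q$. By Proposition \ref{prop:lie}, $N_0$ is open. By Lemma \ref{lem:rank}, $\h_\pm$ are smooth vector bundles over $N$, so (L1)--(L3) are closed conditions. Hence $N_0=N$, and the data together with $R$ are realised near every point. If \eqref{F3} holds, the models used are flat.

Let $(f,\phi)$ and $(f',\phi')$ be two weakly flat realisations near $q$ which induce $R$. Lemma \ref{lem:dev} in codimension zero gives a local isomorphism $F$ between their targets with differential $\phi'_q\circ\phi_q^{-1}$ at $f(q)$. By the uniqueness in the same lemma, $F\circ f=f'$ and $\dd F\circ\phi=\phi'$ near $q$. Since $F$ commutes with exponential maps, the two pulled back structures agree near $0_q\in\nu$.

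This shows that $R$ determines the ambient germ. It also shows that the local ambient germs form a section, over the zero section, of the sheaf of weakly flat (respectively, flat) structures $(g,S^\pm)$ on the manifold $\nu$. A section of a sheaf over a closed subset of a paracompact space extends to a neighbourhood of that subset \cite[II, Th\'eor\`eme 3.3.1]{Go}. The inclusion of $N$ in such a neighbourhood is the required realisation. The statement on codimension at most two follows from Lemma \ref{lem:completion}.
\end{proof}

For hypersurfaces no differential equation beyond those of Gauß and Codazzi is needed.

\begin{theorem}\label{thm:hyp}
Hypersurface data of any signature have a realisation in a flat CA if and only if they satisfy the flat Gauß and Codazzi equations and their triple is of Lie type at every point. In this case \eqref{F4} holds, and the ambient germ is unique.
\end{theorem}

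\begin{proof}
In view of Theorem \ref{thm:fund} and Proposition \ref{prop:lie}, we only have to derive \eqref{F4}. Fix $q\in N$. The model $M$ of the triple at $q$ is flat, and we identify its tangent space at the identity with $\T_q$. For $X\in T_qN$, let $\Delta_X$ be the difference between the values of $\nabla_XR$ on $N$ and on $M$. As \eqref{F4} holds on $M$, it suffices to show $\Delta=0$.

By \eqref{F2}, $\nabla_XS^+$ has the same value on $N$ and on $M$. Differentiating \eqref{F3} therefore gives $\Delta_X^t=-\Delta_X$. Subtracting the two versions of \eqref{eq:ricci} gives
\[
\Delta_X(x,Y,\cdot,\cdot)=\Delta_Y(x,X,\cdot,\cdot).
\]
Thus $\Delta_X(Z,Y,\cdot,\cdot)$ is symmetric in $X,Y$ and skew-symmetric in $Y,Z$, and so it vanishes. Since $\Delta_X^t=-\Delta_X$, only the components $\Delta_X(n,Y,n,Z)$ remain. These are again symmetric in $X,Y$ and skew-symmetric in $Y,Z$, so they vanish too.
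\end{proof}

The following examples show that the conditions on $R$ are needed.

\begin{example}[The Algebraic Obstruction]\label{ex:obstruction}
Let $N=(0,\pi)\times\RR^{d-2}$ with first coordinate $t$, and give $\T=TN\oplus\RR n$ the Euclidean metric and the trivial connection. Denote by $x'$ the orthogonal projection of $x$ to the plane spanned by $\partial_t$ and $n$. For a function $\varphi(t)$ and a constant $b$, set
\[
S^\pm_x=x'\wedge u_\pm,\qquad u_\pm=\varphi\,\partial_t\pm b\,n,\qquad R(x,y)=\dot\varphi\,x'\wedge y'.
\]
Then $H=0$, and \eqref{F1} and \eqref{F2} hold. By \eqref{eq:Qcan} applied in the plane, \eqref{F3} is the equation $2\dot\varphi=\varphi^2+b^2$. If $\dot\varphi\neq0$, then $\h_\pm$ is spanned by $I=\partial_t\wedge n$, and $(I\cdot S^\pm)_x=x'\wedge Iu_\pm$. So (L1) holds, while (L2) holds if and only if $b=0$.

For $b=1$ and $\varphi=\tan(t/2)$, we obtain Riemannian hypersurface data which satisfy the flat Gauß and Codazzi equations but have no flat realisation on any open set. They also satisfy \eqref{F4}, which here reads $\ddot\varphi=\varphi\dot\varphi$.

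For $b=0$ and $\varphi=-2/t$, the three-form $c$ lives on a four-dimensional space. It is therefore decomposable, and (L3) holds. These data are realised in a flat CA. They have $D^N$ canonical and $\mathcal K^{n_\pm}=0$, but $\mathcal L^\pm=\varphi\,\dd t\neq0$.
\end{example}

\begin{example}[Higher Codimension]\label{ex:codim}
Let $N=\RR^{d-4}$ and $\nu=N\times\RR^4$, with the Euclidean metric, the trivial connection and $S^\pm=0$. For a function $\mu$ on $N$, put
\[
R=\mu\,(\omega_1\otimes\omega_2-\omega_2\otimes\omega_1),\qquad\omega_1=e^1\wedge e^2,\quad\omega_2=e^3\wedge e^4\in\Lambda^2\nu^*.
\]
This is a curvature completion. The triple is of Lie type everywhere: $\h_+\oplus\h_-$ is abelian and preserves $R$, and every $[x,y]$ is central because $R^-=-R^+$. However, \eqref{F4} holds only for constant $\mu$. So \eqref{F4} does not follow from the other conditions on $R$. Moreover, the trivial data have a one-parameter family of flat ambient germs.
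\end{example}

\section{The Canonical Connection}\label{sec:can}

Throughout this section $d\geq3$. We consider two kinds of \emph{canonical models}, with $S^\pm$ given by \eqref{eq:can}.
\begin{enumerate}[label=(\Roman*)]
\item A pseudo-Euclidean space $\RR^{r,s}$ with $p_\pm=0$ and a constant three-form $H$ such that $H_x^2=0$ for all $x$.
\item The space $\RR^{2m}$, $m\geq2$, with $p_+=\partial_v$, $p_-=\epsilon\,\partial_v$ for a sign $\epsilon$, and
\[
g=2\,\dd t\,\dd v+\sum_{i=1}^{m-1}\Big(2\,\dd x^i\dd y^i+\tfrac32x^iy^i\,\dd t^2\Big),\qquad H=\sqrt3\sum_{i=1}^{m-1}\dd t\wedge\dd x^i\wedge\dd y^i.
\]
\end{enumerate}
The metric in (II) is a neutral analogue of a Cahen--Wallach plane wave \cite{CW}. In (I), the image of $H_x$ is isotropic and of even dimension. In Riemannian and Lorentzian signature the only canonical model is thus the trivial one. The volume form of a maximal isotropic subspace of $\RR^{3,3}$ gives an example of (I) with $H\neq0$.

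We will use two identities. First, for canonical data \eqref{eq:HH} gives
\begin{equation}\label{eq:dS}
g((\nabla^\pm_YS^\pm)_xz,w)=\mp\tfrac13(\nabla_YH)(x,z,w)-\tfrac16\sigma_H(x,Y,z,w)+g((x\wedge\nabla^\pm_Yp_\pm)z,w).
\end{equation}
Second, suppose that $H$ and a vector $p$ satisfy
\begin{equation}\label{eq:alg}
|p|^2=0,\qquad H_p=0,\qquad|H_xy|^2=-3\,|(x\wedge y)p|^2\quad\text{for all }x,y.
\end{equation}
Then
\begin{equation}\label{eq:algcurv}
\big(\tfrac1{12}\sigma_H-\tfrac14H^{(2)}\big)(x,y,z,w)=\tfrac34\,g\big((x\wedge y)p,(z\wedge w)p\big),
\end{equation}
since both sides are algebraic curvature tensors and agree for $(z,w)=(x,y)$.

\begin{lemma}\label{lem:canmodels}
The canonical models are flat, with $R=-\frac16\sigma_H$. Every linear isometry between two tangent spaces of a canonical model which preserves $H$ and $p_\pm$ extends to a unique automorphism.
\end{lemma}

\begin{proof}
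Put $p=p_+$. We claim that $H$ and $p$ are parallel, that \eqref{eq:alg} holds, and that $R^\nabla$ is the tensor \eqref{eq:algcurv}. This is clear for (I).

For (II), $\dd t=g(p,\cdot)$ is parallel, and $\nabla\dd x^i$ and $\nabla\dd y^i$ are multiples of $\dd t\otimes\dd t$. Hence $\nabla H=0$. On the span $W$ of the $\partial_{x^i}$ and $\partial_{y^i}$, the endomorphism $A=H_{\partial_t}$ has square $3$. Moreover $H_xy\equiv A(x\wedge y)p$ modulo $p$, which gives \eqref{eq:alg}. The curvature of this plane wave is determined by $R^\nabla(y,\partial_t)\partial_t=-\frac34y$ for $y\in W$, in agreement with \eqref{eq:algcurv}.

In both cases $R^\pm(x,y)=R^\nabla(x,y)+\frac14[H_x,H_y]$, so $R^\pm=-\frac16\sigma_H$ by \eqref{eq:HH}. Since $\nabla^\pm p_\pm=0$, equation \eqref{eq:dS} shows weak flatness. The tensors $P^\pm$ of \eqref{eq:P} are then algebraic curvature tensors. By \eqref{eq:Qcan} and \eqref{eq:alg}, $P^\pm(x,y,x,y)=0$, so they vanish.

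The metrics are locally symmetric, and they are complete because their geodesic equations reduce to linear ones. An isometry of tangent spaces which preserves $p$ preserves $R^\nabla$. On a complete, simply connected, locally symmetric space it therefore extends to a unique isometry \cite[Chapter 8]{ON}. This isometry preserves the parallel tensors $H$ and $p_\pm$.
\end{proof}

\begin{theorem}\label{thm:can}
Let $N$ be simply connected. Consider canonical data on $N$ of codimension at most one and of any signature which satisfy the flat equations. Then they have a realisation in a canonical model, unique up to automorphisms of that model.

In particular, the canonical connection of an exact CA over a manifold of dimension $d\geq3$ is flat if and only if the CA is locally isomorphic to (I) or (II).
\end{theorem}

\begin{proof}
Let $R$ be the curvature completion. The first step follows the proof of \cite[Theorem 6.3]{CS}, using tangential derivatives only.

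\emph{Step 1: $H$ is parallel.} By \eqref{F2}, the expression \eqref{eq:dS} equals $R^\pm(x,Y,z,w)$. Taking $x=z=Y$ shows that $\nabla^\pm_Yp_\pm\in\RR Y$ for non-null $Y$. Hence $\nabla^\pm_Yp_\pm=\lambda_\pm Y$ for functions $\lambda_\pm$. Taking only $x=Y$ then gives $(\nabla_YH)(Y,\cdot,\cdot)=0$, so $(\nabla_YH)(x,z,Z)$ is skew-symmetric in $Y,Z$.

Now use $R^+(x,Y,z,Z)=R^-(z,Z,x,Y)$. For $(z,Z)=(x,Y)$ it gives $\lambda_+=\lambda_-=:\lambda$. In general it then gives $(\nabla_YH)(x,z,Z)=0$. As $\Lambda^2\nu=0$, we conclude that
\[
\nabla H=0,\qquad R(x,y,z,w)=-\tfrac16\sigma_H(x,y,z,w)+\lambda\,g((x\wedge y)z,w).
\]

\emph{Step 2: $p_\pm$ is parallel and \eqref{eq:alg} holds.} By \eqref{F3} and \eqref{eq:Qcan},
\begin{equation}\label{eq:star}
\tfrac13|H_xy|^2=2(|p_\pm|^2-\lambda)|x\wedge y|^2-|(x\wedge y)p_\pm|^2.
\end{equation}
The trace over $y$ of the left-hand side is a parallel quadratic form in $x$. That of the right-hand side is $-(d-2)g(p_\pm,x)^2$ plus a multiple of $|x|^2$. So the trace-free part of $p_\pm\otimes p_\pm$ is parallel and independent of the sign. It determines $p_\pm$ up to sign, because for $d\geq3$ a non-zero multiple of $g$ is not a difference of two tensors of rank at most one. Hence $p=p_+$ is parallel and $p_-=\epsilon p$ for a constant sign $\epsilon$.

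It follows that $\lambda Y=\nabla^+_Yp=\frac12H_Yp$ is orthogonal to $Y$. Thus $\lambda=0$ and $H_Yp=0$ for all $Y$, and so $H_p=0$. Putting $x=p$ in \eqref{eq:star} gives $|p|^2|p\wedge y|^2=0$ for all $y$, whence $|p|^2=0$. This proves \eqref{eq:alg}. By \eqref{F1}, \eqref{eq:HH} and \eqref{eq:average}, the curvature $R^\nabla(X,Y)$ is given by \eqref{eq:algcurv}. That is,
\[
R^\nabla(X,Y)=\tfrac34\,p\wedge\big((X\wedge Y)p\big).
\]

\emph{Step 3: the normal form.} If $p=0$, then \eqref{eq:alg} says $H_x^2=0$, as in (I). Let $p\neq0$. Being null, $p$ does not lie in $\nu$, so there is $X\in TN$ with $g(p,X)=1$. For $Y\in TN\cap p^\perp$, the curvature $R^\nabla(X,Y)=\frac34p\wedge Y$ annihilates the parallel form $H$. Evaluating on $(X,y,z)$ with $y,z\in p^\perp$ gives $H(Y,y,z)=0$. Since $TN\cap p^\perp$ has codimension at most one in $p^\perp$, the form $H$ vanishes on $p^\perp$.

Choose a null vector $u$ with $g(p,u)=1$. Then $H$ is determined by the restriction of $H_u$ to $W=\{p,u\}^\perp$, and $H_u^2=3$ on $W$ by \eqref{eq:alg}. The eigenspaces for $\pm\sqrt3$ are isotropic and dually paired. Choosing dual bases of them identifies $(g,H,p_\pm)$ with the value of (II) at the origin.

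\emph{Step 4: the immersion.} As $H$ and $p_\pm$ are parallel and $R=-\frac16\sigma_H$, the triple at every point of $N$ is isomorphic to that of one fixed canonical model $M$. It is therefore of Lie type. So \eqref{F4} holds, by Theorem \ref{thm:hyp} or, in codimension zero, by Lemma \ref{lem:prolong}. Lemma \ref{lem:dev} yields local realisations in $M$. By Lemmas \ref{lem:dev} and \ref{lem:canmodels}, any two of them differ near a common point by a unique automorphism of $M$. They can thus be continued along all paths, and since $N$ is simply connected, they patch to a global realisation.
\end{proof}

In Riemannian signature the model is Euclidean space with $H=0$ and $e=0$, which recovers \cite[Theorem 7.6]{CS}. The theorem also shows that \cite[Example 6.10]{CS} is locally isomorphic to (II), and that there are no other canonically flat germs with $e\neq0$ and $d\geq3$.

\begin{remark}
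Theorem \ref{thm:can} does not extend to all codimensions. Take $N=\RR^{d-3}$ and $\nu=N\times\RR^3$ with the Euclidean metric and the trivial connection, $H=\mathrm{vol}_\nu$ and $p_\pm=0$. These canonical data have the curvature completion $R=\frac12Q(S^\pm)$, but they are not realised in a canonical model, since $H\neq0$. For such data the criterion is Theorem \ref{thm:fund}.
\end{remark}

\section{Appendix: Curvature Computations}

\begin{proof}[Proof of Proposition \ref{prop:Rm}]
Extend $a,b,v,w$ so that their components $a^\pm,\dots,w^\pm$ are $\nabla^\pm$-parallel at the point considered. We fix a sign and drop it from $S$, $\nabla$ and the components. At that point, \eqref{eq:D} gives
\[
D_aD_bv=\nabla_{\pi a}\nabla_{\pi b}v+(\nabla_{\pi a}S)_bv+S_aS_bv,\qquad D_{D_ab}v=S_{S_ab}v.
\]
With $t(a,b)=S_ab-S_ba$, it follows that
\[
(D^2_{b,a}-D^2_{a,b})v=\big\{\Theta^\pm(a,b)-[S_a,S_b]+S_{t(a,b)}\big\}v.
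\]
Define $S^*$ by $g(S^*(v,w),x)=g(S_xv,w)$. The trace over $E_\pm$ contributes $\pm g(S^*(v,w),S^*(a,b))$ to \eqref{eq:Rmdef}. The terms of \eqref{eq:Rmdef} which are quadratic in $S$ are therefore $\pm$ times
\begin{multline*}
-g([S_a,S_b]v,w)-g([S_v,S_w]a,b)\\
+g(t(a,b),S^*(v,w))+g(S^*(a,b),t(v,w))+g(S^*(a,b),S^*(v,w)).
\end{multline*}
The condition $\partial S=\mp H$ says that $t(a,b)+S^*(a,b)=\mp H_ab$. So the second line equals $H^{(2)}(a,b,v,w)-g(t(a,b),t(v,w))$, and the whole expression is $-Q(S)(a,b,v,w)$.
\end{proof}

From the definition of $Q$,
\begin{equation}\label{eq:Qsec}
Q(S)(x,y,x,y)=2g(S_xx,S_yy)-2g(S_xy,S_yx)+|S_xy-S_yx|^2-|H_xy|^2.
\end{equation}
For $S_x=\mp\frac13H_x+x\wedge p$ one finds
\begin{align*}
g(S_xx,S_yy)-g(S_xy,S_yx)&=|p|^2|x\wedge y|^2-|(x\wedge y)p|^2+\tfrac19|H_xy|^2,\\
|S_xy-S_yx|^2&=|(x\wedge y)p|^2+\tfrac49|H_xy|^2.
\end{align*}
Hence, in agreement with the curvature formulas of \cite{CMMS},
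\begin{equation}\label{eq:Qcan}
Q(S)(x,y,x,y)=2|p|^2|x\wedge y|^2-|(x\wedge y)p|^2-\tfrac13|H_xy|^2.
\end{equation}

\end{document}
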